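\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\def\PS{\mathsf{PSPACE}}
\def\OR{\textsc{or}}
\def\AN{\textsc{and}}

\begin{document}
\title{The Complexity of Star--Triangle Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are called cousins if one can be turned into the other by exchanging triangles with three-pointed stars. We show that deciding whether two graphs are cousins is $\PS$-complete, even for graphs of bounded degree and bounded treewidth. This holds whether or not parallel edges are permitted. When they are, the proof rests on a calculation with positive braids on four strands, and it applies to graphs which are one vertex away from being planar. We deduce that the number of cousins of a graph with $m$ edges cannot be efficiently estimated within a factor of $2^{m^{1-\varepsilon}}$ unless $\mathsf P=\PS$. This answers a question of Goldberg, Mattman and Naimi. Finally, we exhibit cousins which are separated by exponentially many moves.
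\end{abstract}

\section{Introduction}
\subsection{Statement of results}

All graphs are finite and have no loops. A \emph{$\Delta Y$ move} deletes the three edges of a triangle and joins its three corners to a new vertex. A \emph{$Y\Delta$ move} is the inverse operation. We write $G\rightsquigarrow G'$ for a move of either kind. Two graphs are \emph{cousins} if a sequence of moves takes the first to a graph isomorphic to the second. Moves preserve the number of edges, so a graph $G$ has finitely many cousins up to isomorphism. Let $F(G)$ be their number.

A $Y\Delta$ move may create parallel edges, and so there are two versions of these definitions. In the \emph{multigraph convention}, parallel edges are kept. In the \emph{simple convention}, all graphs are simple, and a move which would create parallel edges is forbidden. Unless we say otherwise, our results hold in both conventions. An \emph{apex graph} is a graph which can be made planar by deleting one vertex.

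\begin{thmone}
Deciding whether two graphs are cousins is $\PS$-complete, even for graphs of bounded degree and bounded treewidth. In the multigraph convention, it is also $\PS$-complete for apex graphs of bounded treewidth.
\end{thmone}

\begin{thmtwo}
Fix $\varepsilon>0$. Given a graph $G$ with $m$ edges, it is $\PS$-hard, under polynomial time Turing reductions, to estimate $F(G)$ within a factor of $2^{m^{1-\varepsilon}}$.
\end{thmtwo}

\begin{thmthree}
There is a constant $c>0$ such that, for infinitely many $m$, there are two cousins with $m$ edges which cannot be joined by fewer than $2^{cm}$ moves.
\end{thmthree}

Since $F(G)\le 2^{O(m\log m)}$, the bounds in Theorems 2 and 3 are close to the best possible. We do not know the complexity of the problem for planar graphs.

\subsection{Motivation}

The star--triangle move comes from the theory of electrical networks \cite{Ken}. Its best understood instances suggest that the resulting equivalence relation should be tractable. Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV} and Curtis, Ingerman and Morrow \cite{CIM} classified critical networks in a disk up to moves: the only invariant is the way in which the strands of the medial graph pair up the boundary points. If one also allows series, parallel, loop and pendant reductions, then every connected planar graph can be reduced to a point, by a theorem of Epifanov. The graphs which can be so reduced form a minor-closed class (see \cite{Tru}), and so can be recognized in polynomial time.

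Equivalence classes of nonplanar graphs appear in topology. The seven cousins of $K_6$ are the excluded minors for linkless embedding \cite{RST}. Goldberg, Mattman and Naimi \cite{GMN} found many excluded minors for knotless embedding by listing the cousins of a few small graphs. They observed that the lengths of such lists vary enormously, and asked whether the number of cousins of a given graph can be found, or at least estimated, efficiently. Complete multipartite graphs were studied from this point of view in \cite{GMPT}. Theorem 2 gives a negative answer, unless $\mathsf P=\PS$.

The closest hardness result that we know of is due to Marc \cite{Marc}, who showed that computing the flip distance between two pseudoline arrangements is $\mathsf{NP}$-hard. A flip is the effect of a star--triangle move on the medial graph. In that setting, a connecting sequence of polynomial length always exists, and the difficulty lies in finding a shortest one. In ours, the difficulty lies in deciding whether there is any sequence at all.

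Our reduction starts from the constraint logic of Hearn and Demaine \cite{HD}. We make certain vertices immovable and treat the edges between them as tokens. When parallel edges are allowed, the presence of a token never prevents a move, so there is no evident way for tokens to interact. The main point of the paper is the construction of a small graph which releases a token only after it has received two others.

\section{The reduction}\label{s:red}

A \emph{constraint graph} $\Gamma$ is a cubic graph, possibly with parallel edges, in which each vertex has type \OR{} or \AN. At each \AN{} vertex, one half-edge is called \emph{heavy} and the other two are called \emph{light}. A \emph{marking} is a set $M$ of half-edges such that:
\begin{itemize}
\item[(M1)] every edge has at least one of its halves in $M$;
\item[(M2)] no \OR{} vertex has all three of its half-edges in $M$;
\item[(M3)] no \AN{} vertex has both its heavy half-edge and a light half-edge in $M$.
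\end{itemize}
We identify an orientation $\omega$ of $\Gamma$ with the set of half-edges at which its edges start, and call $\omega$ \emph{legal} if this set is a marking. Any orientation contained in a marking is legal. Two legal orientations are \emph{connected} if one can pass between them by reversing one edge at a time, through legal orientations.

\begin{theorem}[\cite{HD}, \cite{Zan}]\label{ncl}
It is $\PS$-complete to decide whether two legal orientations of a constraint graph are connected. This remains true for planar constraint graphs whose bandwidth, and hence treewidth, is bounded by a suitable constant.
\end{theorem}

Our graphs will contain special vertices called \emph{hubs}. Each hub has a \emph{label} $\lambda\ge1$, and carries four pendant paths with $\lambda$ edges each, which we call its \emph{tags}. A tag meets no triangle except at its hub, and its other vertices have degree at most two. Therefore no move alters a tag, and no move deletes a hub. In all the graphs that we meet, the only vertices of degree one will be the ends of tags. So every isomorphism takes hubs to hubs and preserves their labels.

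The following proposition is proved in Section~\ref{s:multi} for the multigraph convention, and in Section~\ref{s:simple} for the simple convention.

\begin{proposition}\label{sim}
To a constraint graph $\Gamma$ with $n$ vertices one can associate a set of $O(n)$ hubs, and a subset $H_e$ of bounded size for each edge $e$. For any labeling of the hubs and any legal orientation $\omega$, one can then construct a graph $G(\omega)$ and a marking $M(\omega)\supseteq\omega$, in time polynomial in $n$ and the labels, with the following properties.
\begin{itemize}
\item[(a)] Apart from its tags, $G(\omega)$ has $O(n)$ edges. Its degrees are bounded, its treewidth is bounded in terms of that of $\Gamma$, and it is connected if $\Gamma$ is. Every element of $M(\omega)\setminus\omega$ lies at an \OR{} vertex with no outgoing edge.
\item[(b)] If $\omega$ and $\omega'$ are connected, then $G(\omega)$ and $G(\omega')$ are cousins.
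\item[(c)] For any sequence $G(\omega)=G_0\rightsquigarrow\dots\rightsquigarrow G_s$, there are markings $M(\omega)=M_0,\dots,M_s$, each differing from the next in at most one half-edge. If $G_s\cong G(\omega')$, and each hub of $H_e$ has a label that no other hub has, then $M_s$ and $M(\omega')$ agree on the two halves of $e$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{follow}
In the situation of (c), some orientation contained in $M_s$ can be reached from $\omega$ by at most $s$ reversals, through legal orientations.
\end{lemma}

\begin{proof}
We maintain an orientation contained in $M_i$. If one of its half-edges is missing from $M_{i+1}$, then the other half of that edge lies in $M_{i+1}$ by (M1), and we reverse the edge.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Moves preserve the number of edges and the number of isolated vertices. We can therefore guess a sequence of moves, followed by an isomorphism, in polynomial space. By Savitch's theorem, the problem is in $\PS$.

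Now let $\omega$ and $\omega'$ be as in Theorem~\ref{ncl}, and give the hubs the distinct labels $1,2,3,\dots$. If $\omega$ and $\omega'$ are connected, then $G(\omega)$ and $G(\omega')$ are cousins by (b). Conversely, suppose that they are cousins. By (c) and Lemma~\ref{follow}, $\omega$ is connected to an orientation $\omega''\subseteq M(\omega')$. Reverse, one at a time, the edges on which $\omega''$ and $\omega'$ differ. All the orientations along the way are contained in $M(\omega')$, so they are legal. Thus $\omega$ is connected to $\omega'$.

The bounds on degree and treewidth come from (a). For apex graphs, we apply the same argument to the variant of $G(\omega)$ given in Lemma~\ref{apex} below.
\end{proof}

\section{Combinatorics of Combs}\label{s:combs}

It is well known that, on the medial graph, a star--triangle move looks like the braid relation. In this section we describe a class of graphs, not necessarily planar, in which every possible move can be read in this way. We first recall the facts about braids that we need. They are due to Garside \cite{Gar}.

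A \emph{word} is a finite sequence of the letters $1$, $2$, $3$. It represents an element $[W]$ of the braid group $B_4=\langle\sigma_1,\sigma_2,\sigma_3\rangle$, and we write $W\equiv W'$ if $[W]=[W']$. Then $W\equiv W'$ if and only if $W'$ can be obtained from $W$ by the substitutions
\begin{equation}\label{rel}
13\leftrightarrow31,\qquad 121\leftrightarrow212,\qquad 323\leftrightarrow232 .
\end{equation}
The word $D=213213$ represents the half twist, so $\sigma_i[D]=[D]\sigma_{4-i}$.

Write $W=W_0\,2\,W_1\,2\cdots2\,W_k$, where $W_i$ consists of $p_i$ letters $1$ and $q_i$ letters $3$. The \emph{code} of $W$ is the list of pairs $(p_0q_0,\dots,p_kq_k)$. It determines $W$ up to the first substitution. The second substitution replaces two neighboring entries $(p,q),(p',q')$, where $p,p'\ge1$, by the three entries $(p-1,q),(1,0),(p'-1,q')$, or does the reverse. The third is the same with the two coordinates exchanged.

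We will use four particular words:
\[
T=112,\qquad T^*=122,\qquad X=113322132,\qquad X^*=1321333112 .
\]
They satisfy
\begin{equation}\label{fire}
T\,1\equiv2\,T^*,\qquad X\,13\equiv2\,X^*.
\end{equation}
Indeed, $1121\equiv1212\equiv2122$, and $X\,13=11332\,D\equiv D\,33112=2\,X^*$.

\begin{lemma}\label{small}
Let $W$ be a word and let $\ell,r$ be integers with $[W]=\sigma_2^{\ell-1}[T]\sigma_1^{r}$. Then $\ell\ge0$, $r\ge0$ and $\ell+r\ge1$. The length of $W$ is $\ell+r+2$. If this length is $3$, then either $W=T$ and $(\ell,r)=(1,0)$, or $W=T^*$ and $(\ell,r)=(0,1)$.
\end{lemma}

\begin{proof}
No substitution applies to the words $2^jT$ and $T^*1^j$, so each of them is equivalent only to itself. Take $j$ large. If $r<0$, then $2^jT\equiv2^{j-\ell+1}W1^{-r}$, which is impossible because $2^jT$ does not end in $1$. By (\ref{fire}), we have $[W]=\sigma_2^{\ell}[T^*]\sigma_1^{r-1}$. So if $\ell<0$, then $T^*1^j\equiv2^{-\ell}W1^{j-r+1}$, which is impossible because $T^*$ does not begin with $2$. If $\ell=r=0$, then $T\equiv 2W$, which is impossible as well. The length of $W$ is its exponent sum, and the last claim follows.
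\end{proof}

\begin{lemma}\label{large}
Let $W$ be a word and let $\ell,r,r'\le1$ be integers with $[W]=\sigma_2^{\ell-1}[X]\sigma_1^{r}\sigma_3^{r'}$. Then $W$ is not the one-letter word $2$. If $\ell\le0$, then $r=r'=1$.
\end{lemma}

\begin{proof}
We have $X\,13\equiv2^{1-\ell}\,W\,1^{1-r}3^{1-r'}$. If $W=2$, then on the right hand side every $2$ precedes every other letter. The substitutions preserve this property, and $X\,13$ does not have it.

Now suppose that $\ell\le0$ and $r'\le0$. Then $X\,1\equiv2^{1-\ell}\,W\,1^{1-r}3^{-r'}$, so some word equivalent to $X\,1$ has a code beginning with $00$. The code of $X\,1$ is the first line of the following table. For each line, the last column lists the results of all possible substitutions.
\[
\begin{array}{c|l|l}
 & \text{code} & \text{leads to}\\ \hline
w_1 & (22,00,11,10) & w_2\\
w_2 & (22,00,01,10,00) & w_1,\ w_3\\
w_3 & (22,01,11,00) & w_2,\ w_4,\ w_7\\
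w_4 & (23,12,00) & w_3,\ w_5\\
w_5 & (13,10,02,00) & w_4,\ w_6\\
w_6 & (03,10,00,02,00) & w_5\\
w_7 & (21,01,00,11,00) & w_3,\ w_8\\
w_8 & (20,01,00,00,11,00) & w_7
\end{array}
\]
So the table is a full equivalence class. No code in it begins with $00$, which is a contradiction. The code of $X$ is unchanged when the letters $1$ and $3$ are exchanged, so the case $\ell\le 0$, $r\le0$ is symmetric.
\end{proof}

We now turn words into graphs. Let $W$ be a word ending in $2$, with code $(p_0q_0,\dots,p_kq_k)$, and let $c,c',t,u,h$ be distinct hubs. The \emph{comb} of $W$ consists of a path $v_0,v_1,\dots,v_k=h$, the two edges $cv_0$ and $c'v_0$, and, for each $i<k$, a bundle of $p_i$ edges from $v_i$ to $t$ and a bundle of $q_i$ edges from $v_i$ to $u$. The vertices $v_0,\dots,v_{k-1}$ are new, and are called \emph{inner}. The pairs $\{c,c'\}$, $\{t,h\}$ and $\{u,h\}$ are the \emph{left}, \emph{upper} and \emph{lower ports} of the comb. If $W$ does not contain the letter $3$, we omit $u$ and the lower port.

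Fix a set of hubs, and a collection of pairs of hubs called \emph{places}, no three of which form a triangle. A \emph{network} is a graph consisting of the hubs with their tags, of any number of edges on each place, and of some combs whose sets of inner vertices are disjoint. We require that the places contained in the set of hubs of a comb be exactly its ports. An edge on a place is called a \emph{token}.

\begin{lemma}\label{moves}
Consider a network in which no comb has the word $2$. Any move yields another network on the same hubs and places, and alters only one comb. If $W$ is the word of that comb, then one of the following happens:
\begin{itemize}
\item[(i)] $[W]$ and all the tokens are unchanged;
\item[(ii)] a token disappears from the left, upper or lower port, and $[W]$ becomes $\sigma_2[W]$, $[W]\sigma_1$ or $[W]\sigma_3$ respectively;
\item[(iii)] the reverse of (ii).
\end{itemize}
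\end{lemma}

\begin{proof}
We list the triangles and the vertices of degree three. No triangle consists of three hubs or of three inner vertices, and inner vertices of different combs are not adjacent.

A triangle with two inner vertices has the form $v_iv_{i+1}t$ or $v_iv_{i+1}u$. Whichever parallel edges are used, the $\Delta Y$ move is the substitution $121\to212$ or $323\to232$. This is case (i).

A triangle with one inner vertex contains a token on a port, so it is $cc'v_0$, $thv_{k-1}$ or $uhv_{k-1}$. In the first case, the move replaces $W$ by $2W$. In the other two, it performs a substitution at the end of $W1$ or of $W3$. This is case (ii).

A vertex $v_i$ with $0<i<k$ has degree three exactly when $p_i+q_i=1$. The $Y\Delta$ move at $v_i$ is then the substitution $212\to121$ or $232\to323$. This is case (i) if $i<k-1$. If $i=k-1$, the last letter produced is a token, and we are in case (iii). Finally, $v_0$ has degree three exactly when $W=2W'$. By hypothesis $W'$ is not empty. The move replaces $W$ by $W'$ and puts a token on the left port, which is case (iii).
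\end{proof}

\begin{lemma}\label{realize}
Each of the following operations on a network, and its inverse, can be carried out by a sequence of moves.
\begin{itemize}
\item Replace the word $T$ of a comb by $T^*$, remove a token from its upper port, and add a token to its left port.
\item Replace the word $X$ of a comb by $X^*$, remove one token each from its upper and lower ports, and add a token to its left port.
\end{itemize}
\end{lemma}

\begin{proof}
Regard the tokens to be removed as letters at the end of the word. As we saw in the previous proof, each substitution (\ref{rel}) is then either a move or has no effect on the graph. By (\ref{fire}), we can reach the word $2T^*$ or $2X^*$. We finish with a $Y\Delta$ move at $v_0$.
\end{proof}

\section{Graphs with parallel edges}\label{s:multi}

In this section we prove Proposition~\ref{sim} in the multigraph convention. We build a network from $\Gamma$ as follows.

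An \OR{} vertex receives two hubs. They form a place, which we assign to all three of its half-edges. An \AN{} vertex receives five hubs, and a \emph{large comb} on them. We assign the left port of this comb to the heavy half-edge, and its upper and lower ports to the two light half-edges. An edge $e$ receives two hubs, forming a place $P_e$. Each half of $e$ receives a \emph{small comb}, whose left port is $P_e$, whose upper port is the place assigned to that half-edge, and which has no lower port. Let $H_e$ consist of the six hubs of these two combs.

The \emph{supply} of a place is $2$ if it belongs to an \OR{} vertex, and $1$ otherwise. We will attach to each comb an integer at each of its ports, called its \emph{holding} there. The holdings at the left, upper and lower ports are denoted by $\ell$, $r$ and $r'$. They will satisfy
\begin{equation}\label{inv1}
[W]=\sigma_2^{\ell-1}[T]\sigma_1^r\ \text{ for a small comb},\qquad
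[W]=\sigma_2^{\ell-1}[X]\sigma_1^r\sigma_3^{r'}\ \text{ for a large comb},
\end{equation}
and, at every place,
\begin{equation}\label{inv2}
(\text{number of tokens})+(\text{sum of the holdings})=\text{supply}.
\end{equation}

Let $\omega$ be a legal orientation. Give the small comb of a half-edge the word $T^*$ and the holdings $(0,1)$ if that half-edge lies in $\omega$, and the word $T$ and the holdings $(1,0)$ otherwise. Give a large comb the word $X^*$ and the holdings $(0,1,1)$ if its heavy half-edge lies in $\omega$, and the word $X$ and the holdings $(1,0,0)$ otherwise. Then (\ref{inv1}) holds by (\ref{fire}). Since $\omega$ is legal, the holdings at a place never exceed its supply. We add tokens so that (\ref{inv2}) holds, and call the resulting network $G(\omega)$. We set $M(\omega)=\omega$.

\begin{proof}[Proof of Proposition~\ref{sim} for multigraphs]
Apart from tags, each vertex and each edge of $\Gamma$ has been replaced by a piece of bounded size. Each comb is connected and meets all of its hubs. This gives (a).

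For (b), suppose that $\omega'$ is obtained from $\omega$ by reversing an edge $e$ which was directed from $v$ to $w$. We first obtain a token on the place assigned to the half of $e$ at $w$. If $w$ is an \OR{} vertex, then it has at most one outgoing edge in $\omega$, so a token is already present. If the half-edge is light, then the heavy edge at $w$ is incoming, and again a token is present. If the half-edge is heavy, then both light edges are incoming, so their places carry tokens. In that case we turn $X$ into $X^*$ by Lemma~\ref{realize}.

We use this token to turn the small comb at the end $w$ from $T$ into $T^*$. This puts a token on $P_e$, which we use to turn the small comb at the end $v$ from $T^*$ into $T$. A token now appears on the place assigned to the half of $e$ at $v$. If that half-edge is heavy, we use the token to turn $X^*$ into $X$. The result is $G(\omega')$.

For (c), we show by induction that every $G_i$ is a network with holdings satisfying (\ref{inv1}) and (\ref{inv2}). Suppose that this is true of $G_i$. By Lemma~\ref{small}, the holdings of small combs are nonnegative. No two large combs share a place, so by (\ref{inv2}) the holdings of large combs are at most $1$. By Lemmas~\ref{small} and~\ref{large}, no comb has the word $2$. Thus Lemma~\ref{moves} applies to the move $G_i\rightsquigarrow G_{i+1}$. In case (ii) we raise the relevant holding by one, and in case (iii) we lower it by one. Since $\sigma_1$ and $\sigma_3$ commute, both equations are preserved.

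Let $M_i$ be the set of half-edges whose small comb has $r\ge1$ in $G_i$. A move changes at most one holding, so $M_i$ and $M_{i+1}$ differ in at most one half-edge. We check that $M_i$ is a marking.

\textbf{(M1):} The supply of $P_e$ is $1$, so one of the two small combs of $e$ has $\ell=0$. By Lemma~\ref{small}, that comb has $r\ge1$.

\textbf{(M2):} The supply of the place at an \OR{} vertex is $2$, so at most two of its three small combs have $r\ge1$.

\textbf{(M3):} If a heavy half-edge lies in $M_i$, then by (\ref{inv2}) its large comb has $\ell\le0$. By Lemma~\ref{large}, the large comb has $r=r'=1$. By (\ref{inv2}) again, neither light half-edge lies in $M_i$.

Finally, suppose that $G_s\cong G(\omega')$ and that the labels in $H_e$ are unique. The isomorphism then fixes every hub of $H_e$. Consider a small comb of $e$. After all hubs are deleted, its inner vertices form the only component which was adjacent to both of its hubs $c$ and $h$. So this comb has the same numbers of edges and of inner vertices in $G_s$ as in $G(\omega')$. In particular, its word has length $3$. The combs of $T$ and $T^*$ have one and two inner vertices respectively, so by Lemma~\ref{small} the holdings agree as well.
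\end{proof}

\begin{lemma}\label{apex}
If $\Gamma$ is planar, then the graphs $G(\omega)$ can be replaced by apex graphs, of treewidth at most one greater, for which (b) and (c) still hold.
\end{lemma}

\begin{proof}
Arrange that the three small combs at an \OR{} vertex use the same hub as $t$, and the same hub as $h$. Identify the hubs $t$ of all the \OR{} vertices to a single hub $z$, with a single set of tags. The result is still a network, and the proofs of (b) and (c) apply without change. The treewidth goes up by at most one.

It remains to draw the graph without $z$. A large comb can be drawn in a disk with its hubs on the boundary in the order $c,t,h,u,c'$. Its ports are then three boundary arcs with disjoint interiors, and after a reflection they occur in whichever cyclic order is required. A small comb can be drawn in a rectangle whose short sides are its ports. Since $c$ and $c'$ play the same role, two such rectangles can be joined along $P_e$ with no twist. Starting from a plane drawing of $\Gamma$, put a disk at each \AN{} vertex and two rectangles along each edge. Once $z$ is deleted, the three rectangles at an \OR{} vertex only have to meet at the one hub $h$. Tokens are drawn along the ports, and tags are drawn next to their hubs.
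\end{proof}

\section{Simple graphs}\label{s:simple}

We now prove Proposition~\ref{sim} in the simple convention. Here the ban on parallel edges does the work of the large combs.

For each edge $e$ of $\Gamma$, take hubs $H_e=\{z_0,\dots,z_7\}$. The triples $C_i=\{z_{i-1},z_i,z_{i+1}\}$, for $1\le i\le6$, are called \emph{cells}, and the pairs contained in a cell are its \emph{sides}. The cells $C_1$ and $C_6$ represent the two halves of $e$. The first and second \emph{outer sides} of $C_1$ are $\{z_0,z_1\}$ and $\{z_0,z_2\}$. Those of $C_6$ are $\{z_7,z_6\}$ and $\{z_7,z_5\}$.

At an \OR{} vertex, glue together the first outer sides of its three cells. At an \AN{} vertex, glue the two outer sides of the heavy cell to the first outer sides of the two light cells, one to each.

Any three sides which form a triangle are the sides of a cell. To see this, note that $z_0,z_1,z_2$ belong to one end of $e$ and $z_5,z_6,z_7$ to the other, and that no side joins hubs belonging to different vertices of $\Gamma$. The five hubs belonging to one vertex span only the three triangles given by its cells. The neighbors of $z_3$ are $z_1,z_2,z_4,z_5$, so the triangles through $z_3$ are $C_2$, $C_3$ and $C_4$. The case of $z_4$ is symmetric.

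We give \emph{supply} $2$ to the glued sides, and to the sides $C_2\cap C_3$ and $C_4\cap C_5$. All other sides have supply $1$. In particular, every cell has a side of supply $1$.

A cell is either \emph{open} or \emph{closed}. An open cell carries nothing, and its holdings are zero. A closed cell carries a new vertex, its \emph{center}, which is adjacent to two of its hubs and is joined to the third by a path with $d\ge0$ interior vertices. Its holding is $d+1$ at the side opposite the third hub, and $1$ at the other two sides. A \emph{cell graph} is a simple graph made of the hubs with their tags, of the structures carried by the closed cells, and of edges on sides, in which equation (\ref{inv2}) holds at every side. As before, an edge on a side is called a token.

Let $\omega$ be a legal orientation. Number the cells of each edge from its tail to its head. Let $C_1,C_3,C_5$ be open, and let $C_2,C_4,C_6$ be closed with $d=0$. We make one exception: at each \OR{} vertex we choose one of the three cells in advance as the \emph{spare}, and we let the spare be open if the vertex has no outgoing edge. Since $\omega$ is legal, (\ref{inv2}) calls for zero or one tokens on every side. Let $G(\omega)$ be the resulting cell graph, and let $M(\omega)$ be the set of half-edges whose cells are open.

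\begin{proof}[Proof of Proposition~\ref{sim} for simple graphs]
The two hubs of any side are joined by a token or through a closed cell. The rest of (a) is clear.

For (b), note that two cell graphs in which all $d$ vanish, and which differ in the state of a single cell, are related by one move. To reverse an edge, first open $C_6$, unless it is already open. If a different cell at the head was open only because it is the spare, close that cell. Then close $C_5$, open $C_4$, close $C_3$ and open $C_2$, in this order. If the tail is an \OR{} vertex which is losing its last outgoing edge, open its spare. Finally close $C_1$, unless it is needed as that spare. Since the old and the new orientation are both legal, every side has zero or one tokens at each step.

For (c), we show that a move takes a cell graph to a cell graph. A triangle of hubs is a cell with a token on each side. That cell is open, since a closed cell has no token on a side of supply $1$. The $\Delta Y$ move closes it, with $d=0$. Any other triangle consists of a center and a token joining two of its neighbors. The $\Delta Y$ move removes the token and raises $d$ by one. The only vertices of degree three are the centers, and a $Y\Delta$ move at a center undoes one of these two operations. In all cases (\ref{inv2}) is preserved.

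Let $M_i$ be the set of half-edges whose cells are open in $G_i$. By (\ref{inv2}), a side of supply $1$ lies on at most one closed cell. Since $G_i$ is simple, a side of supply $2$ lies on at least one closed cell. The second fact gives (M2) and (M3). If $C_1$ is closed, then the two facts show in turn that $C_2$ is open, $C_3$ is closed, $C_4$ is open, $C_5$ is closed and $C_6$ is open. This gives (M1).

A cell is closed exactly when some component of the complement of the hubs is adjacent to all three of its hubs. So an isomorphism which fixes the hubs of $H_e$ preserves the states of $C_1$ and $C_6$.
\end{proof}

\section{Counting cousins}

We compare the numbers of cousins of some disjoint unions. Write $kG$ for the union of $k$ disjoint copies of $G$, and let $N(f,k)=\binom{f+k-1}{k}$ be the number of multisets of size $k$ drawn from $f$ objects. Moves act on each connected component separately. Hence $F(kG)=N(F(G),k)$ whenever $G$ is connected.

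\begin{lemma}\label{gap}
Let $G$ and $G'$ be connected graphs with $F(G),F(G')\ge k$, and let
\[
R=\frac{F(kG\sqcup kG')^2}{F(2kG)\,F(2kG')} .
\]
If $G$ and $G'$ are cousins, then $R=1$. Otherwise, $R\ge4^k/(2k+1)^2$.
\end{lemma}

\begin{proof}
In the first case, the three graphs in the formula are cousins. In the second, $F(kG\sqcup kG')=F(kG)F(kG')$. For $f\ge k$, we have
\[
\frac{N(f,k)^2}{N(f,2k)}=\binom{2k}{k}\prod_{i=0}^{k-1}\frac{f+i}{f+k+i}\ \ge\ \frac{4^k}{2k+1}\cdot2^{-k}.
\]
Multiply these inequalities for $f=F(G)$ and $f=F(G')$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\omega$ and $\omega'$ be legal orientations of a constraint graph with $n$ vertices. By treating components separately, we may assume that it is connected. Choose a hub $x$. Enlarge both $G(\omega)$ and $G(\omega')$ by $n$ triangles $xa_ib_i$, where the $a_i$ and $b_i$ are new hubs, and give all the hubs distinct labels. Call the results $G$ and $G'$.

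Since $x$ is a hub and a cut vertex, moves take place in the old graph and in each new triangle independently. Each new triangle has exactly two states, a triangle and a star. Isomorphisms fix all the hubs. It follows that $F(G),F(G')\ge2^n$. It also follows, by the proof of Theorem 1, that $G$ and $G'$ are cousins if and only if $\omega$ and $\omega'$ are connected.

Let $m_0$ be the larger of the numbers of edges of $G$ and $G'$, which is polynomial in $n$. Choose a positive integer $a$ with $(1+1/a)(1-\varepsilon)<1$, and put $k=m_0^a$. For large $n$ we have $k\le2^n$, so Lemma~\ref{gap} applies. Its three graphs have at most $m=2k^{1+1/a}$ edges, and $m^{1-\varepsilon}=o(k)$. Three estimates of the kind in the theorem therefore determine $R$ within a factor of $2^{o(k)}$. This is enough to tell the two cases apart.
\end{proof}

\section{Long sequences of moves}

For Theorem 3, we need constraint graphs of linear size which require exponentially many reversals. The construction combines the latch of \cite{HD} with a familiar doubling argument; compare \cite{GKMP}.

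The graph $\Gamma_n$ has $n$ levels. Level $i$ consists of an \OR{} vertex $o$ and five \AN{} vertices $f,g_1,g_2,k_1,k_2$. It contains the edge $g_1g_2$, and the edges $og_j$, $g_jk_j$ and $fk_j$ for $j=1,2$. Edges $s_{i-1}$ and $t_{i-1}$ arrive from below at $f$ and $o$ respectively. Edges $s_i$ and $t_i$ leave upwards from $k_1$ and $k_2$ respectively. The heavy half-edges are that of $s_{i-1}$ at $f$, that of $og_j$ at $g_j$, that of $s_i$ at $k_1$, and that of $t_i$ at $k_2$.

At the bottom, $s_0=t_0$ is a single edge joining $f$ to $o$. At the top, $s_n$ and $t_n$ end at two further \OR{} vertices, which are joined by a double edge. We say that $s_i$ or $t_i$ is \emph{on} if it points upwards. For $i=0$, we say that $s_0$ is on if it points to $f$, and that $t_0$ is on if it points to $o$.

\begin{lemma}\label{counter}
Passing from a legal orientation with $s_n$ on to one with $t_n$ on takes at least $2^n$ reversals. There are connected legal orientations $\omega$ and $\omega'$ of these two kinds in which the double edge is a directed cycle.
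\end{lemma}

\begin{proof}
We prove the lower bound $2^i$ for $s_i$ and $t_i$ by induction, the case $i=0$ being clear. If $s_i$ is on, then (M3) forces $g_1\to k_1$ and $f\to k_1$. It then forces $o\to g_1$, and forces $s_{i-1}$ to be on. Likewise, if $t_i$ is on, then $o\to g_2$ and $s_{i-1}$ is on. The edge $g_1g_2$ always leaves some $g_j$, and this forces $o\to g_j$. So at the first moment when $o\to g_2$, we also have $o\to g_1$. By (M2), $t_{i-1}$ is on at that moment. We thus pass from $s_{i-1}$ to $t_{i-1}$ and back, which takes at least $2\cdot2^{i-1}$ reversals.

For existence, we construct a sequence on the first $i$ levels, with no constraint at the upper ends of $s_i$ and $t_i$. For $i=0$, it is a single reversal. For $i>0$, extend the initial orientation of the previous sequence by
\[
o\to g_1\to g_2\to o,\qquad g_1\to k_1,\qquad f\to k_1,\qquad k_2\to g_2,\qquad k_2\to f,
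\]
with $s_i$ on and $t_i$ off. Turn $s_i$ off, and reverse $g_1k_1$ and $fk_1$. Level $i$ now puts no constraint on $s_{i-1}$ and $t_{i-1}$, so we may run the previous sequence. Next reverse $og_2$, $g_1g_2$ and $og_1$, in this order, and run the previous sequence backwards. Finally reverse $fk_2$ and $g_2k_2$, and turn $t_i$ on. When the double edge is a directed cycle, the top two vertices put no constraint on $s_n$ and $t_n$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Take $\omega$ and $\omega'$ from Lemma~\ref{counter}. Give the hubs of $H_{t_n}$ the labels $2,3,\dots$, and give all other hubs the label $1$. By Proposition~\ref{sim}, $G(\omega)$ and $G(\omega')$ are cousins with $O(n)$ edges. Suppose that they are joined by $s$ moves. The upper end of $t_n$ has an outgoing edge in $\omega'$, so $M(\omega')$ contains only the lower half of $t_n$. By (c), the same is true of $M_s$. Lemma~\ref{follow} then turns $t_n$ on with at most $s$ reversals, starting from $\omega$. Hence $s\ge2^n$.
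\end{proof}

\section{Questions and Remarks}

The most natural case left open is that of graphs drawn in the plane, with moves performed only at triangular faces and at vertices of degree three. Passing to medial graphs, this is the problem of deciding whether two systems of plane curves are related by the third Reidemeister move alone. The proof of Lemma~\ref{apex} locates the obstacle precisely. Both kinds of comb are planar, and the only trouble is that three combs share a place at each \OR{} vertex. Is there a plane graph with three ports which can give up a token at any two of them, but not at all three? We have not been able to find one.

Theorem 3 and the count of all graphs show that the largest distance between cousins with $m$ edges lies between $2^{cm}$ and $2^{O(m\log m)}$. It would be interesting to know which is closer to the truth.

Finally, our combs depend on parallel edges and on vertices of degree two, and they stop working as soon as series and parallel reductions are allowed. How hard is it to decide whether two graphs are equivalent when these reductions, and their inverses, are added to the list of moves?

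\begin{thebibliography}{99}\raggedright

\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler and D. Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. 71 (1996), 144--167.

\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

\bibitem{Gar} F. A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem{GMN} N. Goldberg, T. W. Mattman and R. Naimi, \emph{Many, many more intrinsically knotted graphs}, Algebr. Geom. Topol. 14 (2014), 1801--1823.

\bibitem{GKMP} P. Gopalan, P. G. Kolaitis, E. Maneva and C. H. Papadimitriou, \emph{The connectivity of Boolean satisfiability: computational and structural dichotomies}, SIAM J. Comput. 38 (2009), 2330--2355.

\bibitem{GMPT} D. Gregg, T. W. Mattman, Z. Porat and G. Todd, \emph{Family sizes for complete multipartite graphs}, Involve 12 (2019).

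\bibitem{HD} R. A. Hearn and E. D. Demaine, \emph{PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation}, Theoret. Comput. Sci. 343 (2005), 72--96.

\bibitem{Ken} A. E. Kennelly, \emph{The equivalence of triangles and three-pointed stars in conducting networks}, Electrical World and Engineer 34 (1899), 413--414.

\bibitem{Marc} T. Marc, \emph{Computing distances in braid-move graphs, higher Bruhat orders, and oriented-matroid mutation graphs is NP-hard}, arXiv:2610.03808.

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, \emph{Sachs' linkless embedding conjecture}, J. Combin. Theory Ser. B 64 (1995), 185--227.

\bibitem{Tru} K. Truemper, \emph{On the delta-wye reduction for planar graphs}, J. Graph Theory 13 (1989), 141--148.

\bibitem{Zan} T. C. van der Zanden, \emph{Parameterized complexity of graph constraint logic}, IPEC 2015, LIPIcs 43, 282--293.

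\end{thebibliography}
\end{document}
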